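\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\brak}[1]{\langle#1\rangle}

\begin{document}

\title{A short proof of Landau damping and of the Bernstein expansion\\
in a uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

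\begin{abstract}
We give short, self-contained proofs of the two theorems of Bedrossian and Wang on the
linearized Vlasov and Vlasov--Fokker--Planck equations in a periodic box with a uniform
magnetic field. For a Maxwellian background, the Volterra kernel is a multiple of the
derivative of the Fourier transform of a probability measure. The positivity of this measure
locates the zeros of the dispersion function and bounds the amplitudes of the Bernstein modes.
The expansion in these modes then follows from the maximum principle. One Neumann series gives
Landau damping both for nearby backgrounds and for weak collisions. Our expansion includes the
static term known to be missing from the original statement. It needs no Sobolev regularity of
the data, and its coefficients obey a stronger bound.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

This paper concerns a plasma of particles of charge $q>0$ and mass $m_0$, in the constant
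magnetic field $B_0=(0,0,b)$ with $b>0$. A perturbation $h(t,x,v)$ of a homogeneous equilibrium
$f^0(v)$, where $(x,v)\in\T^3\times\R^3$, evolves to first order by
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t h+v\cdot\nabla_x h+\frac{q}{m_0}(v\times B_0)\cdot\nabla_v h
 +\frac{q}{m_0}E\cdot\nabla_v f^0=\nu\big(\Delta_v h+\nabla_v\cdot(vh)\big),\\
&E=-\nabla_xW*_x\rho,\qquad \rho=\int_{\R^3}h\,dv,\qquad
 \widehat W(k)=\frac{q}{4\pi|k|^2},\\
&h|_{t=0}=h_{in},\qquad \int_{\T^3\times\R^3}h_{in}\,dx\,dv=0 .
\end{aligned}
\right.
\end{equation}
Here $\nu\ge0$ is the collision frequency. The physical constants enter only through
\[
\omega_c=\frac{qb}{m_0},\qquad \omega_p^2=\frac{q^2}{4\pi m_0}.
\]
These two numbers are fixed, and all constants below may depend on them.

Without a magnetic field or collisions, the density decays by phase mixing. This is Landau
damping \cite{Landau,Penrose,MV}. Its persistence under weak collisions, with relaxation on the
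time scale $\nu^{-1/3}$, is studied in \cite{Tristani,B17}. Bernstein \cite{Bernstein} found
that a magnetic field changes the picture for wave vectors with $k_3=0$: these modes oscillate
forever, with one frequency between any two consecutive positive multiples of $\omega_c$.

Bedrossian and Wang \cite{BW} turned these predictions into theorems for \eqref{eq:main}.
Later, Charles, Despr\'es, Rege and Weder \cite{CDRW} obtained the Bernstein expansion from a
complete spectral analysis of a self-adjoint Vlasov--Amp\`ere operator. They work in one space
and two velocity dimensions, with data in a Gaussian weighted space, and do not treat $k_3\ne0$.
They also pointed out that the expansion in \cite{BW} omits a static term.

Our purpose is to prove the results of \cite{BW} by a much shorter route. For $\nu=0$ the
equilibria are
\begin{equation}\label{eq:f0}
f^0(v)=\frac1{2\pi}e^{-|v_\perp|^2/2}f_3^0(v_3),\qquad
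f^0_3(v_3)=\frac{e^{-v_3^2/(2T_\parallel)}}{\sqrt{2\pi T_\parallel}}+\tilde f(v_3).
\end{equation}
The real function $\tilde f$ is written $\tilde f^3(v_3^2)$ in \cite{BW}. Its norm is taken in
the variable $v_3$, and it need not be even.

\begin{theorem}[Collisionless dynamics]\label{thm:1}
There is $\delta_0=\delta_0(\omega_c,\omega_p)>0$ with the following property. Let $\nu=0$,
$\sigma\ge0$, $m>2$, $\sigma'\ge\sigma+2$ and $h_{in}\in H^\sigma_m$, and assume
$|T_\parallel-1|+\|\tilde f\|_{H^{\sigma'}_m}\le\delta_0$.
\begin{itemize}
\item[(i)] The modes with $k_3\neq0$ are Landau damped:
\begin{equation}\label{eq:LD}
\norm{|\partial_z|^{1/2}\brak{\nabla,\partial_zt}^\sigma\rho}_{L^2_tL^2_x}
\lesssim_{\sigma,m}\norm{h_{in}}_{H^\sigma_m}.
\end{equation}
\item[(ii)] Let $k=(k_1,k_2,0)\ne0$. For each $n\ge1$, the dispersion function \eqref{eq:DF}
has exactly one zero $b_{n,k}$ in $(n,n+1)$. Set $b_{0,k}=0$ and $b_{-n,k}=-b_{n,k}$. Then
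\begin{equation}\label{eq:Bern}
\hat\rho(t,k)=\sum_{n\in\Z}r_{n,k}\,e^{ib_{n,k}\omega_ct}.
\end{equation}
The series converges absolutely, and
\begin{equation}\label{eq:l2}
\sum_{k\ne0,\ k_3=0}\ \sum_{n\in\Z}|k|^{2\sigma-1}\big(|k|^2+n^2\big)|r_{n,k}|^2
\lesssim_{\sigma,m}\norm{h_{in}}_{H^\sigma_m}^2 .
\end{equation}
In particular, if $\alpha,\beta\ge0$, $\alpha+\beta-\frac12\le\sigma$ and
$\gamma=\min(1,\beta-1)$, then
\begin{equation}\label{eq:ptw}
|r_{n,k}|\lesssim_{\sigma,m}\brak k^{-\alpha}\brak n^{-\gamma}\norm{h_{in}}_{H^\sigma_m}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:static}
Theorem 1 of \cite{BW} (we refer throughout to the arXiv version) places the frequency
$b_{0,k}$ in $(0,1)$. That assertion is false: the dispersion function has no zero there, and
the density can have a nonzero time average (Remark \ref{rmk:ex}). The correct value is
$b_{0,k}=0$, so the two terms $r_{\pm0,k}$ of \cite{BW} merge into one static term. This
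correction is due to \cite{CDRW}. The static term also appears in the physics literature
\cite{SS,PH}.
\end{remark}

\begin{remark}
In every other respect Theorem \ref{thm:1} contains the original statement, whose exponents
$\alpha,\beta$ we read as nonnegative. The conditions $\sigma>5/2$ and $\alpha+1<m$ of
\cite{BW} are not needed, and $\sigma'>\sigma+5/2$ is relaxed. The factor $\brak k^{-\alpha}$
in \eqref{eq:ptw} is that of the residue lemma in \cite{BW}; the theorem there prints the
weaker factor $\brak k^{\alpha}$.
\end{remark}

For $\nu>0$ the equilibrium is $f^0=\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and we write
$\norm{f}_{L^2_\mu}^2=\int|f|^2\mu^{-1}\,dx\,dv$. The next result contains Theorem 2 of
\cite{BW}.

\begin{theorem}[Collisional dynamics]\label{thm:2}
There are $\nu_0,\delta,\delta'>0$, depending only on $\omega_c$ and $\omega_p$, such that for
$0<\nu<\nu_0$, $\sigma\ge0$ and $m\ge2$,
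\begin{align}
\norm{\brak{\nabla_x}^\sigma h(t)}_{L^2_\mu}
&\lesssim e^{-\delta\nu t}\norm{\brak{\nabla_x}^\sigma h_{in}}_{L^2_\mu},\label{eq:relax}\\
\norm{e^{\delta'\nu^{1/3}t}|\partial_z|^{1/2}\brak{\nabla,\partial_zt}^\sigma\rho}_{L^2_tL^2_x}
&\lesssim_{\sigma,m}\norm{h_{in}}_{H^\sigma_m}.\label{eq:LDcol}
\end{align}
The implicit constants do not depend on $\nu$.
\end{theorem}

Three steps account for the brevity of the proofs.
\begin{itemize}
\item The Maxwellian dispersion function is written in terms of a probability measure
(Lemma \ref{lem:D}). One identity for its imaginary part then excludes growing modes for every
$k$, without principal values or winding numbers.
\item The Bernstein amplitudes are bounded by discarding the negative terms in the dispersion
relation (Lemma \ref{lem:res}). Only the mass and the variance of the measure enter. This
replaces the Bessel function estimates and the separate low and high frequency analyses of
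\cite{BW}. The maximum principle replaces the contour deformation.
\item The Laplace transform is applied to damped modes only for the collisionless Maxwellian,
and only for finitely many $k$. All other cases are small perturbations in $L^1_t$
(Proposition \ref{prop:stab}). The collisional kernel is never differentiated, and its
transverse part is never computed.
\end{itemize}

Several ingredients are borrowed. The Volterra equation and the use of a trace inequality are
from \cite{BW}. The form of the Maxwellian kernel is an instance of the
fluctuation--dissipation relation \cite{Kubo}. The reality and interlacing of the frequencies go
back to \cite{Bernstein}, and the use of the sign of the imaginary part on the boundary goes back
to \cite{Penrose}. The proof of \eqref{eq:Bern} is Cauchy's method of partial fractions. The
resolvent kernel is constructed as in \cite[\S3]{GNR}, and the comparison with $\nu=0$ follows
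\cite{B17,BW}. For \eqref{eq:relax} we claim no new idea: it is Guo's energy method \cite{Guo},
as used in \cite{BW}, written one mode at a time in the spirit of \cite{DMS}. No result of these
papers is assumed.

\subsection{Notation}

We write $\T=\R/2\pi\Z$, $x=(x_1,x_2,z)$, $v_\perp=(v_1,v_2,0)$ and
$\brak{k,\eta}=(1+|k|^2+|\eta|^2)^{1/2}$. The Fourier transform is
$\hat f(k,\eta)=\int e^{-ik\cdot x-i\eta\cdot v}f\,dx\,dv$, and the Laplace transform is
$\cL[f](\zeta)=\int_0^\infty e^{-\zeta t}f(t)\,dt$. Convolution in time is
$K*f(t)=\int_0^tK(t-s)f(s)\,ds$.

As in \cite{BW}, $\norm f_{H^\sigma_m}=\norm{\brak v^m\brak{\nabla_{x,v}}^\sigma f}_{L^2}$. Each
$\eta$-derivative of $\brak k^\sigma\brak{k,\eta}^{-\sigma}$ is bounded uniformly in $k$. With
Plancherel's theorem this gives
\begin{equation}\label{eq:norms}
\sum_k\brak k^{2\sigma}\|\hat f(k,\cdot)\|_{H^m(\R^3)}^2
\lesssim\sum_k\|\brak{k,\cdot}^\sigma\hat f(k,\cdot)\|_{H^m(\R^3)}^2
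\approx\norm f_{H^\sigma_m}^2 .
\end{equation}
Solutions of \eqref{eq:main} are understood in the Duhamel sense. Conservation of charge gives
$\hat\rho(t,0)=0$, so we take $k\neq0$ unless stated otherwise. We often omit $k$ from the
notation.

\section{Collisionless case}

\subsection{Reduction to a Volterra equation}

The reduction is the same for all $\nu\ge0$, so we do it once. Put $Jv=v\times e_3$,
$A=\nu I+\omega_cJ$ and $c_k=\omega_p^2/|k|^2$. The Fourier transform of \eqref{eq:main} is
\begin{equation}\label{eq:FT}
\partial_t\hat h+(A\eta-k)\cdot\nabla_\eta\hat h+\nu|\eta|^2\hat h
=-c_k(k\cdot\eta)\widehat{f^0}(\eta)\,\hat\rho(t,k).
\end{equation}
Define
\[
\xi(t)=\int_0^te^{-sA}k\,ds,\qquad S(t)=\exp\Big(-\nu\int_0^t|\xi(s)|^2ds\Big),
\]
so that $\xi'=k-A\xi$. The $s$-derivative of $S(t-s)\hat h(s,k,\xi(t-s))$ is $S(t-s)$ times the
left side of \eqref{eq:FT}, evaluated at time $s$ and $\eta=\xi(t-s)$. Integration over $[0,t]$
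gives
\begin{equation}\label{eq:Volt}
\hat\rho=\hat\rho_0+K*\hat\rho,\qquad
\hat\rho_0=S\,\widehat{h_{in}}(k,\xi),\qquad
K=-c_kS\,(k\cdot\xi)\widehat{f^0}(\xi).
\end{equation}
For each $k$, the functions $\hat\rho_0$ and $K$ are continuous and bounded. Hence $\hat\rho$ is
continuous and grows at most exponentially.

In the rest of this section $\nu=0$. Then $S=1$, and $e^{-sA}$ is a rotation about $e_3$ with
angular speed $\omega_c$. Thus
\begin{equation}\label{eq:xi}
|\xi'|=|k|,\qquad \xi_3=k_3t,\qquad |\xi_\perp|^2=2a(1-\cos\omega_ct),
\qquad\text{where } a=|k_\perp|^2/\omega_c^2 .
\end{equation}

\subsubsection{The passive density}

Let $s>1$, and let $\eta(t)$ be a $C^1$ curve in $\R^3$ whose $j$-th coordinate is monotone.
Then
\begin{equation}\label{eq:trace}
\int|\psi(\eta(t))|^2\,|\eta_j'(t)|\,dt\lesssim_s\norm\psi_{H^s(\R^3)}^2 .
\end{equation}
Indeed, for smooth $\psi$, apply $H^s(\R^2)\subset L^\infty(\R^2)$ in the other two coordinates
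and integrate in $\eta_j$. The general case follows by density.

\begin{lemma}\label{lem:passive}
The passive density $\rho_0$ satisfies \eqref{eq:LD}. If $k_3=0$, then
$\hat\rho_0(t,k)=\sum_{n\in\Z}g_ne^{in\omega_ct}$, where
\begin{equation}\label{eq:g}
\sum_n(|k|^2+n^2)|g_n|^2\lesssim|k|\,\|\widehat{h_{in}}(k,\cdot)\|_{H^m}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, use $\brak{k,k_3t}\le\brak{k,\xi}$, apply \eqref{eq:trace} with $j=3$ to
$\psi=\brak{k,\cdot}^\sigma\widehat{h_{in}}(k,\cdot)$, and sum over $k$ by \eqref{eq:norms}.

If $k_3=0$, then $\xi$ goes once around a circle in time $2\pi/\omega_c$. Each of $\xi_1,\xi_2$
is monotone on two arcs that cover the circle, and $|k|\le|\xi_1'|+|\xi_2'|$. So
\eqref{eq:trace} gives
\[
|k|\int_0^{2\pi/\omega_c}|\psi(\xi)|^2dt\lesssim\norm\psi_{H^{m-1}}^2,
\]
because $m-1>1$. Apply this to $\widehat{h_{in}}$ and to $\nabla_\eta\widehat{h_{in}}$. Since
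$|\partial_t\hat\rho_0|\le|k|\,|\nabla_\eta\widehat{h_{in}}(k,\xi)|$, Parseval's identity yields
\eqref{eq:g}.
\end{proof}

\subsubsection{The Maxwellian kernel}

Let $\Phi(t)=e^{-|\xi(t)|^2/2}$. As $J$ is antisymmetric, $(|\xi|^2/2)'=k\cdot\xi$. The kernel
for $f^0=\mu$ is therefore
\[
K_\mu=c_k\Phi' .
\]
Multiplying two exponential series, we find
\[
e^{-a(1-\cos\theta)}=e^{-a}\exp\big(\tfrac a2e^{i\theta}\big)\exp\big(\tfrac a2e^{-i\theta}\big)
=\sum_{n\in\Z}p_ne^{in\theta},\qquad p_n=p_{-n}\ge0 ,
\]
and every $p_n$ is positive if $a>0$. The value and the second derivative at $\theta=0$ give
\begin{equation}\label{eq:p}
\sum_np_n=1,\qquad\sum_nn^2p_n=a .
\end{equation}
By \eqref{eq:xi}, $\Phi(t)=\int e^{i\lambda\omega_ct}\,dP(\lambda)$, where $P$ is the
convolution of $\sum p_n\delta_n$ with the centered Gaussian law of variance $k_3^2/\omega_c^2$.
Thus $P$ is an even probability measure. It equals $\sum p_n\delta_n$ if $k_3=0$, and it has a
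positive continuous density if $k_3\ne0$.

\begin{lemma}\label{lem:D}
Let $\kappa>0$, and set $D(y)=1-\cL[\kappa\Phi'](i\omega_cy)$ for $\Im y<0$. Then
\begin{equation}\label{eq:D}
D(y)=1-\kappa\int\frac{\lambda\,dP}{y-\lambda},\qquad
yD(y)=y-\kappa\int\frac{\lambda^2\,dP}{y-\lambda},
\end{equation}
and
\begin{equation}\label{eq:Im}
\Im\big(yD(y)\big)=\Im y\,\Big(1+\kappa\int\frac{\lambda^2\,dP}{|y-\lambda|^2}\Big).
\end{equation}
In particular $D(y)\ne0$ for $\Im y<0$.
\end{lemma}

\begin{proof}
The first formula is Fubini's theorem. The second follows from
$\frac{\lambda y}{y-\lambda}=\lambda+\frac{\lambda^2}{y-\lambda}$ and $\int\lambda\,dP=0$. Its
imaginary part is \eqref{eq:Im}.
\end{proof}

\subsection{Bernstein modes: \texorpdfstring{$k_3=0$}{k3=0}}

Let $M=\int f^0_3\,dv_3$. By the Cauchy--Schwarz inequality,
$|M-1|=|\int\brak{\partial}^{\sigma'}\tilde f\,|\lesssim\delta_0$, so we may assume
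$M\in[\frac12,\frac32]$. For $k_3=0$ the kernel in \eqref{eq:Volt} is exactly $\kappa\Phi'$, with
$\kappa=Mc_k$. Put $u_n=\kappa np_n$, which has the sign of $n$. By \eqref{eq:p},
\begin{equation}\label{eq:Lambda}
\sum_{n\in\Z}nu_n=\kappa a=M\omega_p^2/\omega_c^2=:\Lambda ,
\end{equation}
and this number does not depend on $k$. Formulas \eqref{eq:D} become
\begin{equation}\label{eq:DF}
D(y)=1-\sum_{n\ne0}\frac{u_n}{y-n},\qquad F(y):=yD(y)=y-\sum_{n\ne0}\frac{nu_n}{y-n}.
\end{equation}
The even function $D$ is the dispersion function. Both $D$ and $F$ are meromorphic on $\C$, with
a simple pole at each nonzero integer.

By \eqref{eq:Im} and complex conjugation, all zeros of $F$ are real. On the real axis, away from
the poles,
\begin{equation}\label{eq:Fprime}
F'(y)=1+\sum_{n\ne0}\frac{nu_n}{(y-n)^2}\ge1 ,
\end{equation}
and $F$ increases from $-\infty$ to $+\infty$ between consecutive poles. So the zeros of $F$ are
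simple, and they are $b_0=0$, one point $b_n\in(n,n+1)$ for each $n\ge1$, and $b_{-n}=-b_n$. This
proves the first assertion of Theorem \ref{thm:1}(ii).

Let $G(y)=\sum_ng_n/(y-n)$. Taking Laplace transforms in \eqref{eq:Volt}, for $\Im y$
sufficiently negative, gives
\begin{equation}\label{eq:Lrho}
i\omega_c\,\cL[\hat\rho](i\omega_cy)=\frac{G(y)}{D(y)}=\frac{yG(y)}{F(y)} .
\end{equation}
The possible poles of $yG$ are simple and lie at the nonzero integers, where $F$ also has poles.
Hence $G/D$ is holomorphic except for at most simple poles at the $b_n$, with residues
\[
r_0=\frac{g_0}{F'(0)},\qquad r_n=\frac{b_nG(b_n)}{F'(b_n)}\quad(n\ne0).
\]

\begin{lemma}[Residues]\label{lem:res}
Uniformly in $k$, $n$ and $M$,
\begin{equation}\label{eq:res}
|r_n|\lesssim|g_n|+|u_n|\,\norm g_{\ell^2}.
\end{equation}
Moreover, for each $k$, $b_n-n\to0$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
The case $n=0$ follows from \eqref{eq:Fprime}. Replacing $g_j$ by $g_{-j}$ exchanges $r_n$ and
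$r_{-n}$, so we may take $n\ge1$. Write $d=b_n-n\in(0,1)$ and
$\eps=\min(\Lambda/n,\kappa n)$. By \eqref{eq:p} and \eqref{eq:Lambda}, $u_n\le\eps$.

In the equation $1=\sum_ju_j/(b_n-j)$, the terms with $j<0$ or $j>n$ are negative. Therefore
\begin{equation}\label{eq:key}
1\le\frac{u_n}{d}+\sum_{0<j<n}\frac{u_j}{n-j}\le\frac{u_n}{d}+\eps .
\end{equation}
For the last step, the sum is at most $\kappa n$ because $u_j\le\kappa np_j$. It is at most
$\Lambda/n$ because $1/(n-j)\le2j/n$ and $\sum_{j>0}ju_j=\Lambda/2$.

Suppose that $\eps\le\frac14$. Then \eqref{eq:key} gives $d\le2u_n\le\frac12$. By
\eqref{eq:Fprime} and the Cauchy--Schwarz inequality,
\[
F'(b_n)\ge\frac{nu_n}{d^2}\ge\frac n{2d},\qquad
|G(b_n)|\le\frac{|g_n|}d+C\norm g_{\ell^2}.
\]
As $b_n\le2n$, we get $|r_n|\le4|g_n|+8Cu_n\norm g_{\ell^2}$. This case includes all
$n\ge4\Lambda$, and for those $d\le2\Lambda/n\to0$.

If $\eps>\frac14$, then $n<4\Lambda$ and $\kappa>1/(16\Lambda)$. This confines $(n,k)$ to a
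finite set independent of $M$. For each such pair, $r_n$ is a bounded linear functional of
$g\in\ell^2$, and $u_n>0$. The simple zero $b_n$, and hence the norm of this functional, depends
continuously on $M\in[\frac12,\frac32]$. So \eqref{eq:res} holds after enlarging the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
By \eqref{eq:Lambda}, $\sum(|k|^2+n^2)u_n^2\le2|k|^2\Lambda^2$. Hence \eqref{eq:res} gives
\[
\sum_n(|k|^2+n^2)|r_n|^2\lesssim\sum_n(|k|^2+n^2)|g_n|^2 .
\]
With \eqref{eq:g} and \eqref{eq:norms}, this proves \eqref{eq:l2}. It also shows that
$g,r\in\ell^1$ for each $k$. For \eqref{eq:ptw}, use $|k|+|n|\ge|k|^{1-\theta}\brak n^\theta$
with $\theta=\max(\gamma,0)\le\min(1,\beta)$.

It remains to prove \eqref{eq:Bern}. Fix $k$. The function
\[
H(y)=\frac{G(y)}{D(y)}-\sum_{n\in\Z}\frac{r_n}{y-b_n}
\]
is entire. For large integers $N$, the circle $|y|=N+\frac12$ is at distance at least $\frac14$
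from all the integers and, by Lemma \ref{lem:res}, from all the $b_n$. Each fixed pole recedes
from this circle as $N\to\infty$, and $g,u,r\in\ell^1$. By dominated convergence, the three
series $G$, $1-D$ and $\sum r_n/(y-b_n)$ tend to zero uniformly on these circles. So does $H$,
and the maximum principle gives $H\equiv0$. By \eqref{eq:Lrho}, the two sides of
\eqref{eq:Bern} have the same Laplace transform. Both are continuous, so they are equal.
\end{proof}

\begin{remark}\label{rmk:ex}
We have $F>0$ on $(0,1)$, so $D$ has no zero there. The time average of $\hat\rho(t,k)$ is
$r_0=g_0/(1+\kappa(1-p_0))$. For $h_{in}=\mu(v)\cos x_1$ and $k=e_1$ we have $g_0=4\pi^3p_0>0$,
so the static term cannot be omitted.

The same formula shows that the decay $|k|^{-\sigma-1/2}$, which is \eqref{eq:ptw} with
$\beta=0$, is optimal. Let $\widehat{h_{in}}(\pm k,\cdot)$ be smooth cutoffs to unit
neighborhoods of the circles traced by $\pm\xi$, and let the other modes vanish. Then
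$r_0\approx1$, while $\norm{h_{in}}_{H^\sigma_m}\lesssim|k|^{\sigma+1/2}$.
\end{remark}

\subsection{Landau damping modes}\label{sec:LD}

Throughout this subsection $k_3\ne0$, and suprema in $k$ are taken over such modes. Set
\[
w(t)=\brak{k,k_3t}^\sigma,\qquad [Q]_\sigma=\int_0^\infty(1+|k_3|t)^\sigma|Q(t)|\,dt .
\]
Since $w(t+s)\le(1+|k_3|t)^\sigma w(s)$, Young's inequality gives
\begin{equation}\label{eq:Young}
\norm{w\,(Q*f)}_{L^2_t}\le[Q]_\sigma\norm{wf}_{L^2_t},\qquad
[Q_1*Q_2]_\sigma\le[Q_1]_\sigma[Q_2]_\sigma .
\end{equation}
Also $(1+|k_3|(t_1+\dots+t_j))^\sigma\le j^\sigma\sum_i(1+|k_3|t_i)^\sigma$. So the convolution
powers of $Q$ satisfy $[Q^{*j}]_\sigma\le j^{\sigma+1}[Q]_0^{j-1}[Q]_\sigma$, and
\begin{equation}\label{eq:Neumann}
[Q]_0\le\tfrac12\quad\Longrightarrow\quad\sum_{j\ge1}[Q^{*j}]_\sigma\lesssim_\sigma[Q]_\sigma .
\end{equation}
Smallness is needed only in the unweighted norm. This is why $\delta_0$ and $\nu_0$ will not
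depend on $\sigma$.

For the equilibria \eqref{eq:f0}, the kernel is
$K=-c_k(k\cdot\xi)e^{-|\xi_\perp|^2/2}\widehat{f_3^0}(k_3t)$. Using
$|\xi|e^{-|\xi_\perp|^2/2}\le1+|k_3|t$, we obtain
\begin{equation}\label{eq:Kbound}
[K]_\sigma\le\frac{\omega_p^2}{|k|}\int_\R(1+|s|)^{\sigma+1}|\widehat{f^0_3}(s)|\,ds .
\end{equation}
In particular $[K_\mu]_\sigma\lesssim_\sigma1/|k|$.

\begin{lemma}\label{lem:R}
There are kernels $R(\cdot,k)$ with $R=K_\mu+K_\mu*R$ and $\sup_k[R]_\sigma<\infty$ for every
$\sigma\ge0$.
\end{lemma}

\begin{proof}
For all but finitely many $k$ we have $[K_\mu]_0\le\frac12$. For these, take
$R=\sum_{j\ge1}K_\mu^{*j}$ and use \eqref{eq:Neumann}.

Fix one of the remaining $k$. The kernel $K_\mu$ vanishes at $t=0$, and it has Gaussian decay
together with its derivatives. So $L=\cL[K_\mu]$ is entire, and two integrations by parts give
$L(\zeta)=O(\brak\zeta^{-2})$ on $\Re\zeta\ge-1$.

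We claim that $1-L$ has no zero in $\Re\zeta\ge0$. Apply Lemma \ref{lem:D} with $\kappa=c_k$, so
that $D(y)=1-L(i\omega_cy)$. The lemma covers $\Re\zeta>0$. The integral term in \eqref{eq:Im} is
a Poisson integral, so letting $\Im y\uparrow0$ gives
\[
\Im\big(yD(y)\big)=-\pi c_ky^2\frac{dP}{d\lambda}(y)<0\qquad(y\in\R\setminus\{0\}).
\]
Finally $D(0)=1-c_k\int_0^\infty\Phi'\,dt=1+c_k$. This proves the claim.

Since $1-L$ has only finitely many zeros in $\Re\zeta\ge-1$, it has none in $\Re\zeta\ge-\theta$
for some $\theta\in(0,1)$. In that half-plane $L/(1-L)$ is holomorphic and
$O(\brak\zeta^{-2})$. It is therefore the Laplace transform of
\[
R(t)=\frac1{2\pi i}\int_{\Re\zeta=-\theta}e^{\zeta t}\frac{L(\zeta)}{1-L(\zeta)}\,d\zeta
=O(e^{-\theta t}).
\]
This function solves $R=K_\mu+K_\mu*R$, and every $[R]_\sigma$ is finite.
\end{proof}

\begin{proposition}\label{prop:stab}
There is $\eps_0=\eps_0(\omega_c,\omega_p)>0$ with the following property. Suppose that
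$\phi=\phi_0+\widetilde K*\phi$, where all three functions are continuous, and
\[
[\widetilde K-K_\mu]_0\le\eps_0,\qquad[\widetilde K]_\sigma\le B .
\]
Then $\norm{w\phi}_{L^2_t}\lesssim_{\sigma,B}\norm{w\phi_0}_{L^2_t}$, uniformly in $k$.
\end{proposition}

\begin{proof}
Let $\eps_0=\frac12(1+\sup_k[R]_0)^{-1}$ and $V=\widetilde K-K_\mu$. Then
$\phi-K_\mu*\phi=\phi_0+V*\phi$. Adding to this equation its convolution with $R$, we get
\[
\phi=f+Q*\phi,\qquad f=\phi_0+R*\phi_0,\qquad Q=V+R*V .
\]
Here $[Q]_0\le\frac12$ and $[Q]_\sigma\lesssim_{\sigma,B}1$. Iteration on bounded time intervals
gives $\phi=f+\sum_{j\ge1}Q^{*j}*f$. Now apply \eqref{eq:Young} and \eqref{eq:Neumann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
By the Cauchy--Schwarz inequality, the integral in \eqref{eq:Kbound} is
$\lesssim_\sigma1+\|\tilde f\|_{H^{\sigma+2}}\lesssim1$. The kernel is linear in $f_3^0$, so the
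same bound gives
\[
[K-K_\mu]_0\le\omega_p^2\int_\R(1+|s|)\,\big|\widehat{f^0_3}(s)-e^{-s^2/2}\big|\,ds
\lesssim|T_\parallel-1|+\|\tilde f\|_{H^2}\le\delta_0 .
\]
For small $\delta_0$, Proposition \ref{prop:stab} applies to \eqref{eq:Volt}. Square its
conclusion, multiply by $|k_3|$ and sum over $k$. Lemma \ref{lem:passive} then gives
\eqref{eq:LD}.
\end{proof}

\section{Collisional case}

\subsection{Relaxation by the energy method}

We prove \eqref{eq:relax} for $\nu\le1$. It is enough to treat each Fourier coefficient in $x$,
with constants independent of $k$. By density we may take smooth, compactly supported data. In
this subsection $h(t,v)$ denotes the $k$-th coefficient, $\norm h^2=\int|h|^2\mu^{-1}dv$, and
$c_0=0$. The equation is
\[
\partial_th+i(k\cdot v)h+\omega_cJv\cdot\nabla_vh+ic_k(k\cdot v)\rho\mu
=\nu\nabla_v\cdot\big(\mu\nabla_v(h/\mu)\big).
\]
Let $h^\perp=h-\rho\mu$ and $j=\int vh\,dv=\int vh^\perp dv$, so that $|j|\le\|h^\perp\|$. The
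first two moments obey
\begin{equation}\label{eq:moments}
\rho'=-ik\cdot j,\qquad
j'=-i(1+c_k)k\rho-i\int v(k\cdot v)h^\perp dv+(\omega_cJ-\nu)j .
\end{equation}
Define the energy
\[
\cE=\norm h^2+c_k|\rho|^2=\|h^\perp\|^2+(1+c_k)|\rho|^2\approx\norm h^2 .
\]
The transport and rotation terms are skew-adjoint, and the field term cancels against
$(c_k|\rho|^2)'$. By the Gaussian Poincar\'e inequality,
\begin{equation}\label{eq:H}
\cE'=-2\nu\int|\nabla_v(h/\mu)|^2\mu\,dv\le-2\nu\|h^\perp\|^2 .
\end{equation}
If $k=0$, then $\rho=0$ and \eqref{eq:H} finishes the proof.

If $k\ne0$, put $U=ik\cdot j/|k|^2$ and $Y=\Re(\bar\rho U)$, so that $|Y|\le\cE/2$. By
\eqref{eq:moments}, $\rho'=-|k|^2U$ and $U'=(1+c_k)\rho+O(\|h^\perp\|)$, uniformly in $k$ and
$\nu$. Hence
\[
Y'=-|k|^2|U|^2+(1+c_k)|\rho|^2+O(|\rho|\,\|h^\perp\|)\ge\tfrac12\cE-C\|h^\perp\|^2 .
\]
With $\eps=\min(1,2/C)$ we get $(\cE-\eps\nu Y)'\le-\frac12\eps\nu\cE$. Since
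$\frac12\cE\le\cE-\eps\nu Y\le\frac32\cE$, it follows that
$\cE(t)\le3e^{-\eps\nu t/3}\cE(0)$. Multiplying by $\brak k^{2\sigma}$ and summing over $k$
proves \eqref{eq:relax}.

\subsection{Landau damping modes}

We prove \eqref{eq:LDcol} with $\delta'=1/64$. Let $k_3\ne0$ and $\lambda_\nu=\nu^{1/3}/64$, and
take $\nu\le1$ so small that $2\nu\le\lambda_\nu$. By \eqref{eq:Volt}, the function
$\phi=e^{\lambda_\nu t}\hat\rho$ solves
\[
\phi=\phi_0+\widetilde K*\phi,\qquad
\phi_0=e^{\lambda_\nu t}S\,\widehat{h_{in}}(k,\xi),\qquad
\widetilde K=-c_ke^{\lambda_\nu t}S\,(k\cdot\xi)e^{-|\xi|^2/2}.
\]
Only the third component of $\xi$ needs to be computed. It is $\xi_3=k_3(1-e^{-\nu t})/\nu$, so
\begin{equation}\label{eq:xi3}
|\xi_3'|=|k_3|e^{-\nu t},\qquad |\xi_3|\ge\tfrac12\min(t,\nu^{-1}),\qquad
|k_3|t\le(1+\nu t)|\xi_3| .
\end{equation}
Integrating the middle bound over $[t/2,t]$ gives
\[
\nu\int_0^t|\xi|^2ds\ge\tfrac1{32}\min(\nu t^3,t/\nu)\ge\tfrac1{32}(\nu^{1/3}t-1).
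\]
Therefore $e^{\lambda_\nu t}S\lesssim e^{-\lambda_\nu t}\le e^{-2\nu t}$, and
\begin{equation}\label{eq:S}
(1+\nu t)^\sigma e^{\lambda_\nu t}S(t)\lesssim_\sigma e^{-\nu t}.
\end{equation}
With $w$ as in \S\ref{sec:LD}, \eqref{eq:xi3} and \eqref{eq:S} give the pointwise bounds
\[
|k_3|\,|w\phi_0|^2\lesssim_\sigma|\xi_3'|\,\brak{k,\xi}^{2\sigma}|\widehat{h_{in}}(k,\xi)|^2,
\qquad
(1+|k_3|t)^\sigma|\widetilde K|\lesssim_\sigma\frac{|\xi_3'|}{|k|}\,e^{-\xi_3^2/4}.
\]
We integrate in $t$, using \eqref{eq:trace} and \eqref{eq:norms} for the first bound. Uniformly
in $\nu$, this yields
\begin{equation}\label{eq:colbounds}
\sum_k|k_3|\,\norm{w\phi_0}_{L^2_t}^2\lesssim_{\sigma,m}\norm{h_{in}}_{H^\sigma_m}^2,\qquad
[\widetilde K]_\sigma\lesssim_\sigma\frac1{|k|}.
\end{equation}

It remains to check the smallness hypothesis of Proposition \ref{prop:stab}. By
\eqref{eq:Kbound} and \eqref{eq:colbounds}, $[\widetilde K-K_\mu]_0\le\eps_0$ for all $k$ outside
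a finite set that does not depend on $\nu$. For each $k$ in this set, $\widetilde K\to K_\mu$
uniformly on bounded time intervals as $\nu\to0$. The same two estimates with $\sigma=1$ give
$\int_T^\infty(|\widetilde K|+|K_\mu|)\,dt\lesssim1/T$. Hence $[\widetilde K-K_\mu]_0\to0$, and
the hypothesis holds for every $k$ once $\nu<\nu_0(\omega_c,\omega_p)$. Proposition
\ref{prop:stab} and \eqref{eq:colbounds} now give \eqref{eq:LDcol}, which completes the proof of
Theorem \ref{thm:2}. \qed

\end{document}
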